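# The isomorphic classification of $L_{p,q}$-spaces over arbitrary measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$, $0<q<\infty$ and $p\ne q$. For arbitrary measures $\mu,\nu$ we determine exactly when $L_{p,q}(\mu)$ is isomorphic to $L_{p,q}(\nu)$, and when it is isomorphic to a complemented subspace of it. There are exactly eight separable infinite-dimensional spaces, which answers both questions of Huang and Sukochev. In contrast, probability measures give continuum many non-isomorphic spaces of density $\aleph_\omega$.

## 1. Introduction

Throughout, $1<p<\infty$, $0<q<\infty$, $p\neq q$, and scalars are real. The Lorentz space $L_{p,q}(\mu)$ is defined by
$$
\|f\|^q=\int_0^\infty f^*(t)^q\,d(t^{q/p})=q\int_0^\infty s^{q-1}\mu(|f|>s)^{q/p}\,ds. \tag{1}
$$
We write $X\approx Y$ for isomorphism, and $X\prec Y$ if $X$ is isomorphic to a complemented subspace of $Y$. Put $Z=(\bigoplus_n\ell_{p,q}^n)_{\ell_q}$. Let $U$ be the Lorentz space over atoms of measures $1,\frac12,\frac13,\dots$

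### Previous results

For $q\ge1$, Carothers and Dilworth [CD] proved that $L_{p,q}(0,1)\not\approx L_{p,q}(0,\infty)$. Kuryakov–Sukochev [KS] and Sadovskaya–Sukochev [SS] proved that $\ell_{p,q}$ does not embed in $L_{p,q}(0,1)$, and settled the separable resonant case.

The best classification I know of is that of Huang and Sukochev [HS], also for $q\geq1$. It is stated for $\sigma$-finite measures but assumes separability. They show that the eight spaces in Corollary 2 below are distinct, and reduce every separable space to a list of types. That list involves two unclassified families: atoms with summable measures, and atoms with measures tending to infinity. They ask whether each family contains infinitely many isomorphism classes, and whether the weights $n^{-\alpha}$, $\alpha>1$, give isomorphic spaces [HS, end of §4.3 and of §4.4].

Later work extends the non-embedding theorem to noncommutative spaces [HSSZ] and to quasi-Banach parameters [QL]. The case $q=\infty$, which we do not treat, is studied in [Le, LS].

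### The invariants

Choose a maximal essentially disjoint family of sets of finite positive measure, each an atom or Maharam-homogeneous. By Maharam's theorem [F, §§331–332], every set of finite measure is essentially covered by countably many of them. Without changing $L_{p,q}(\mu)$, we may therefore assume that $\Omega$ is their direct sum. We call these sets *components*. A homogeneous component has *type* $\kappa\ge\aleph_0$ if its normalized measure algebra is that of $\{-1,1\}^\kappa$. Atoms have type $0$.

The *magnitude* $\operatorname{mag}B$ of a union $B$ of components is $\mu(B)$ if this is finite. Otherwise it is the number of components in $B$, an infinite cardinal. Real numbers are smaller than $\aleph_0$, and $C\tau=\tau$ for real $C>0$ and infinite $\tau$.

For an infinite cardinal $\kappa$, let $\Omega[\kappa]$ be the union of the components of type at least $\kappa$. For $t>0$, let $\Omega(t)$ be $\Omega$ with all atoms of measure greater than $t$ removed. Define
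$$
m_\mu(\kappa)=\operatorname{mag}\Omega[\kappa],\qquad
a_\mu(t)=\begin{cases}\operatorname{mag}\Omega(t)&\text{if }\mu(\Omega(t))=\infty,\\0&\text{otherwise.}\end{cases}
$$
These do not depend on the choice of components. Call $\mu$ *thin* if it is purely atomic and the number of atoms with measure in $[2^k,2^{k+1})$ has a finite bound independent of $k\in\mathbb Z$.

### New results

**Theorem 1.** *Let $(\Omega,\mu)$ and $(\Omega',\nu)$ be arbitrary measure spaces such that $X=L_{p,q}(\mu)$ and $Y=L_{p,q}(\nu)$ are infinite-dimensional. Then $X\prec Y$ if and only if there is $C\geq1$ such that:*

- **(A)** *$m_\mu(\kappa)\le C\,m_\nu(\kappa)$ for every infinite cardinal $\kappa$;*
- **(B)** *$a_\mu(t)\le a_\nu(Ct)$ for every $t>0$;*
- **(C)** *if $\nu$ is thin, then $\mu$ is thin.*

*Moreover, $X\approx Y$ if and only if these conditions hold in both directions.*

**Corollary 2.** *Every separable infinite-dimensional $L_{p,q}(\mu)$ is isomorphic to exactly one of eight spaces, as follows.*

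| Measure of the nonatomic part | $\mu(\Omega(t))=\infty$ for | Space |
|---|---|---|
| zero | no $t$, and $\mu$ is thin | $\ell_q$ |
| zero | no $t$, and $\mu$ is not thin | $Z$ |
| zero | some but not all $t$ | $\ell_{p,q}$ |
| zero | all $t$ | $U$ |
| finite, positive | no $t$ | $L_{p,q}(0,1)$ |
| finite, positive | some but not all $t$ | $L_{p,q}(0,1)\oplus\ell_{p,q}$ |
| finite, positive | all $t$ | $L_{p,q}(0,1)\oplus U$ |
| infinite | all $t$ | $L_{p,q}(0,\infty)$ |

*In particular, each of the two families left open in [HS] has exactly two isomorphism classes, $\ell_q$ and $Z$. The weights $n^{-\alpha}$ give $Z$ for every $\alpha>1$.*

*Proof.* Separability means that there are countably many components, all of type at most $\aleph_0$. So $m_\mu$ vanishes at uncountable cardinals, and $a_\mu$ is nondecreasing with values in $\{0,\aleph_0\}$. A thin measure has $a_\mu\equiv0$. The rows are therefore exactly the equivalence classes in Theorem 1. ∎

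**Corollary 3.** *For finite measures $\mu,\nu$ that are not purely atomic, $L_{p,q}(\mu)\approx L_{p,q}(\nu)$ if and only if $C^{-1}m_\nu\le m_\mu\le Cm_\nu$ for some $C$. In particular, for $0<\theta<1$ let $\mu_\theta$ be the probability measure on $\bigsqcup_{n\ge0}\{-1,1\}^{\aleph_n}$ that gives the $n$-th product measure the weight $(1-\theta)\theta^n$. Then the spaces $L_{p,q}(\mu_\theta)$ are pairwise non-isomorphic.*

*Proof.* Conditions (B) and (C) hold trivially, and $m_{\mu_\theta}(\aleph_n)=\theta^n$. ∎

The spaces $L_p(\mu_\theta)$ are all isometric. Thus $L_{p,q}$ retains quantitative information about the measure that $L_p$ loses.

### Methods and credit

Sufficiency uses Pełczyński's decomposition method and an absorption argument from [JMST, §8]. Magnitudes are borrowed from the theory of measure algebras [F, §332].

Necessity rests on the familiar fact that functions living at separated heights span $\ell_q$ (see [CD]). We show that if (A) or (B) fails, a complemented embedding must move functions of comparable size to many separated heights. The comparison of square and maximal functions is in the spirit of [JMST, Ka]. The counting arguments are in the spirit of [ER]. A logarithmic test at $p=2$ also appears in [SS].

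## 2. Conventions

Relations between sets are understood modulo null sets. For duality and interpolation of Lorentz spaces see [Hu].

**Duality.** If $q>p$, then $L_{p,q}(\mu)$ is reflexive with dual $L_{p',q'}(\mu)$, and $1<q'<p'$. Theorem 1 for $(p,q)$ is then equivalent to Theorem 1 for $(p',q')$. **From now on, $q<p$.**

**Rounding.** Multiplying the measures of the components by factors bounded above and away from zero gives an equivalent quasi-norm. Round the measure of each atom down to a power of $2$. This preserves $m_\mu$ and thinness, and the new value of $a_\mu(t)$ lies between the old values $a_\mu(t)$ and $a_\mu(2t)$. So we assume that all atoms have measures of the form $2^k$. The atoms of measure $2^k$ form *level $k$*.

**Projections.** Given disjoint sets of finite measure, each with a sub-$\sigma$-algebra, take the conditional expectation on each set and zero elsewhere. This projection is contractive on $L_1$ and $L_\infty$. By interpolation, it is bounded on $L_{p,q}$ by a constant depending only on $p,q$.

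**Independent functions.** Every $E\subset\Omega[\kappa]$ of finite positive measure carries $\kappa$ symmetric $\pm1$-valued functions that are independent for the normalized measure. Indeed, choose such a family on the intersection of $E$ with each component, and glue.

We will also use that the unit vector bases of $\ell_{p,q}$ and $\ell_2$ are not equivalent.

## 3. The two smallest spaces

**Lemma 4.** *Let $(B_j)$ be countably many disjoint nonempty finite unions of atoms. Let $\omega_j$ be the least measure of an atom in $B_j$. If the intervals $I_j=(\omega_j/2,\mu(B_j))$ are disjoint, then $L_{p,q}(\bigcup B_j)\approx(\bigoplus L_{p,q}(B_j))_{\ell_q}$.*

*Proof.* Let $f=\sum f_j$ with $f_j$ supported in $B_j$. Since $q/p<1$, formula (1) gives $\|f\|^q\le\sum\|f_j\|^q$. The function $f_j^*$ is constant on $(0,\omega_j)$, vanishes beyond $\mu(B_j)$, and is at most $f^*$. Hence
$$
\|f\|^q\ge\sum_j\int_{I_j}f_j^*(t)^q\,d(t^{q/p})\ge(1-2^{-q/p})\sum_j\|f_j\|^q.\qquad∎
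$$

An $\ell_q$-sum of countably many spaces that are uniformly complemented in spaces $\ell_{p,q}^{n_j}$ is complemented in $Z$, because the $n_j$ may be enlarged to be distinct. In particular, $\ell_q(Z)\prec Z$.

Pełczyński's method [AK, Theorem 2.2.3], which works equally for $q<1$, says that $V\prec V'\prec V$ implies $V\approx V'$ in either of two cases: when $V\approx\ell_q(V)$, or when both spaces are isomorphic to their squares. Thus $Z\approx\ell_q(Z)\approx Z^2$.

**Proposition 5.** *Let $X=L_{p,q}(\mu)$ be infinite-dimensional.*

1. *If $\mu$ is thin, then $X\approx\ell_q$.*
2. *If $\mu$ is not thin, then $Z\prec X$.*
3. *If $\mu$ is purely atomic and not thin, and $a_\mu\equiv0$, then $X\approx Z$.*

*In particular, $\ell_q\prec X$ always holds.*

*Proof.* (1) Split the atoms into finitely many families with at most one atom on each level. Apply Lemma 4 to the single atoms of each family.

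(2) By Lemma 4 and conditional expectation, it suffices to find disjoint sets $E_{n,i}$, $1\le i\le n$, of measure $\omega_n$ such that the intervals $(\omega_n/2,n\omega_n)$ are disjoint.

If there is a nonatomic component, choose the sets there, with $\omega_n\to0$ rapidly. If some level is infinite, take finite unions of its atoms, with $\omega_n\to\infty$ rapidly. Otherwise the levels are finite and of unbounded size. Then take $n$ atoms from a level $k_n$, where $k_n$ tends rapidly to $+\infty$ or to $-\infty$.

(3) The numbers $\mu(\Omega(2^k))$ are finite and tend to $0$ as $k\to-\infty$. Starting from $k_0=0$ and working in both directions, choose strictly increasing integers $(k_j)_{j\in\mathbb Z}$ with $\mu(\Omega(2^{k_j}))\le2^{k_{j+1}}$. The set
$$
B_j=\Omega(2^{k_{j+1}})\setminus\Omega(2^{k_j})
$$
is a finite union of atoms. If it is nonempty, then $I_j\subset(2^{k_j},2^{k_{j+2}})$. Applying Lemma 4 separately to even and odd $j$ gives $X\approx(\bigoplus L_{p,q}(B_j))_{\ell_q}$.

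Subdivide the atoms of $B_j$ into pieces of measure $\omega_j$ and rescale. This identifies $L_{p,q}(B_j)$ isometrically with the range of an averaging projection in some $\ell_{p,q}^{n_j}$. Thus $X\prec Z$. Now use (2) and Pełczyński's method. ∎

## 4. Sufficiency

**Lemma 6.** *Let $(\tau_i)_{i\in I}$ be infinite cardinals such that each value $\tau$ occurs at most $\tau$ times, and only finitely many values smaller than $\tau$ occur. Let $t_i>0$. Let $B_i\subset\Omega'$ be a union of components with $\operatorname{mag}B_i\ge\tau_i$ and with no atom of measure greater than $t_i$. Then there are disjoint sets $G_i\subset B_i$ with $t_i\le\nu(G_i)\le2t_i$.*

*Proof.* Well-order $I$ by increasing $\tau_i$, giving the indices with value $\tau$ an order type at most $\tau$. Then each $i$ has fewer than $\tau_i$ predecessors. Choose the sets recursively.

If $\tau_i=\aleph_0$, the earlier sets have finite total measure. If $\tau_i>\aleph_0$, they meet fewer than $\tau_i$ components. In both cases $B_i$ has a subset of infinite measure disjoint from them. Its atoms have measure at most $t_i$, so it contains a suitable $G_i$. ∎

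Write $\Omega_i$ for the components of $\Omega$, with measures $w_i$ and types $\kappa_i$.

**Lemma 7.**

1. *If (A) holds, then $L_{p,q}(\Omega[\aleph_0])\prec Y^2$.*
2. *If (B) holds, then the Lorentz space over the atoms $\Omega_i$ with $a_\mu(w_i)\ne0$ is isomorphic to a complemented subspace of $Y$.*

*Proof.* Suppose we assign to some components $\Omega_i$ disjoint sets $G_i\subset\Omega'$, with $\nu(G_i)/w_i$ bounded above and away from zero. Suppose also that $G_i\subset\Omega'[\kappa_i]$ whenever $\kappa_i$ is infinite. On $G_i$ take the $\sigma$-algebra generated by $\kappa_i$ independent symmetric $\pm1$-valued functions; it is trivial if $\kappa_i=0$. Conditional expectation shows that the Lorentz space over these components is complemented in $Y$. It remains to find such assignments.

(2) Put $\tau_i=a_\mu(w_i)$. Each value $\tau$ comes from countably many levels, each with at most $\tau$ atoms. Only finitely many smaller values occur, since $a_\mu(2^k)$ is nondecreasing in $k$ and cardinals are well-ordered. Apply Lemma 6 with $t_i=Cw_i$ and $B_i=\Omega'(Cw_i)$.

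(1) After multiplying $\nu$ by a constant, assume $m_\mu\le m_\nu$. Let $\kappa_*$ be the least infinite cardinal for which $m_\nu(\kappa_*)$ is finite. We use one copy of $Y$ for the types below $\kappa_*$ and another for the rest.

For $\aleph_0\le\kappa_i<\kappa_*$, put $\tau_i=m_\nu(\kappa_i)$. These infinite cardinals take finitely many values, since $m_\nu$ is nonincreasing. If $\kappa$ is the least type giving the value $\tau$, then all components giving that value lie in $\Omega[\kappa]$. This set has at most $\tau$ components. Apply Lemma 6 with $t_i=w_i$ and $B_i=\Omega'[\kappa_i]$.

For $\kappa\ge\kappa_*$, map the part of $\Omega'$ of type exactly $\kappa$ to the interval $[m_\nu(\kappa^+),m_\nu(\kappa))$ in a measure-preserving way. Only countably many of these parts are nonempty. Together the maps give a measure-preserving map
$$
\phi:\Omega'[\kappa_*]\to[0,m_\nu(\kappa_*))
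$$
with $\{\phi<m_\nu(\kappa)\}=\Omega'[\kappa]$. The sets $\phi^{-1}[m_\mu(\kappa^+),m_\mu(\kappa))$ are disjoint. Each lies in $\Omega'[\kappa]$ and has the measure of the type-$\kappa$ part of $\Omega$. Divide it among the components of that part. ∎

**Lemma 8.** *Every infinite-dimensional $X=L_{p,q}(\mu)$ satisfies $X\approx X^2$.*

*Proof.* Let $U_0$ be the Lorentz space with $\aleph_0$ atoms on every level. Let $V$ be a Lorentz space over countably many atoms whose function $a$ is identically $\aleph_0$. Counting atoms gives $U_0\oplus V\approx U_0\approx U_0^2$. Lemma 7(2) gives $U_0\prec V$. Hence $V\approx V\oplus U_0\approx U_0$, and so $V\approx V^2$.

Now split $\Omega$ into three parts.

- The nonatomic part together with the infinite levels. Halving each homogeneous component and each level shows that its space is isomorphic to its square.
- The finite levels with $k\ge0$. By Proposition 5, its space is finite-dimensional, $\ell_q$ or $Z$.
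- The finite levels with $k<0$. If their total measure is finite, the same alternatives hold. Otherwise the space has the form $V$ above.

Every infinite-dimensional summand is thus isomorphic to its square. It also contains $\ell_q$ complementably, so it absorbs any finite-dimensional summands. ∎

**Proof of sufficiency in Theorem 1.** Assume (A)–(C). Lemma 7 covers everything except the atoms with $a_\mu(w_i)=0$. The restriction of $\mu$ to those atoms has $a\equiv0$. Its space is therefore finite-dimensional, $\ell_q$, or (only when $\mu$ is not thin) $Z$. By (C) and Proposition 5, this space is complemented in $Y$. Hence $X\prec Y^4\approx Y$.

If the conditions hold in both directions, Lemma 8 and Pełczyński's method give $X\approx Y$. ∎

## 5. Complemented embeddings

From now on, $T:X\to Y$ and $S:Y\to X$ are bounded operators with $ST=I$.

**Reduction to $q\ge1$.** If $q<1$, then $L_{p,q}\subset L_{p,1}$ continuously, so $\|T1_E\|_{p,1}\le C\mu(E)^{1/p}$. For a nonnegative simple function $f=\int_0^\infty1_{\{f>s\}}\,ds$, formula (1) then gives $\|Tf\|_{p,1}\le C\|f\|_{p,1}$. Simple functions with support of finite measure are dense in both spaces. So $T$ extends to the $L_{p,1}$-spaces. The same holds for $S$, and still $ST=I$. Conditions (A)–(C) do not involve $q$, so **we may assume $1\le q<p$.**

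Now $\|\cdot\|$ is a norm. The dual space is $L_{p',q'}$, and we denote the dual norm by $\|\cdot\|_*$. Since $\|f\|_p\le\|f\|$, we have $\|g\|_*\le\|g\|_{p'}$. Formula (1) and Chebyshev's inequality give
$$
\|f\|\le p'\,\|f\|_\infty^{1/p'}\|f\|_1^{1/p}. \tag{2}
$$

Put $K=\max(\|T\|,\|S\|)$. For independent symmetric $\varepsilon_i=\pm1$, the mean $\mathbb E|\sum\varepsilon_ib_i|$ dominates both $\max|b_i|$ and $\frac12(\sum b_i^2)^{1/2}$. Hence, for finite families,
$$
\Big\|\max_i|Tf_i|\Big\|\le K\max_\pm\Big\|\sum\pm f_i\Big\|,\qquad
\Big\|\Big(\sum|Tf_i|^2\Big)^{1/2}\Big\|\le2K\max_\pm\Big\|\sum\pm f_i\Big\|. \tag{3}
$$
The same inequalities hold for $S^*$ and $\|\cdot\|_*$.

A *sign* is a $\{0,\pm1\}$-valued function $x$ on $\Omega$ whose support has finite positive measure $w$, called its *mass*. **We always write $y=Tx$ and $z=S^*x$**, with matching indices. Thus
$$
\int yz\,d\nu=w,\qquad\|y\|\le Kw^{1/p},\qquad\|z\|_*\le Kw^{1/p'}.
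$$
A *system* is a finite family of disjointly supported signs whose masses lie in a common interval $[t,2t]$.

### Bounded overlap

**Lemma 9.** *There is $M\ge1$ such that every system $x_1,\dots,x_N$, of total mass $W$, admits sets $F_i\subset\Omega'$ with*
$$
\sum_i1_{F_i}\le M,\qquad\sum_i\int_{F_i}|y_iz_i|\ge W/2 .
$$

*Proof.* In this proof, constants $C$ do not depend on the system or on the parameters $\delta,L$.

*Case $p\ne2$.* Put $(u_i,v_i)=(y_i,z_i)$ if $p<2$, and $(u_i,v_i)=(z_i,y_i)$ if $p>2$. Let $p_0=\min(p,p')$ and fix $p_0<\rho<r<2$. Take independent, identically distributed symmetric $r$-stable variables $\theta_i$ with $\mathbb E|\theta_i|=1$. Then
$$
u:=\Big(\sum|u_i|^r\Big)^{1/r}=\mathbb E\Big|\sum\theta_iu_i\Big|.
$$
Use the norm $\|\cdot\|$ if $p<2$, and $\|\cdot\|_*$ if $p>2$. On functions supported in a set of measure $W$, this norm is at most $CW^{1/p_0-1/\rho}\|\cdot\|_\rho$. Also $\mathbb E\|\sum\theta_ix_i\|_\rho^\rho=W\,\mathbb E|\theta_1|^\rho<\infty$. Therefore $u$ has norm at most $CKW^{1/p_0}$.

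Put $v=(\sum v_i^2)^{1/2}$. By (3), $\int uv\le CK^2W$. Let $F_i=\{|v_i|>\delta v\}$, so that $\sum1_{F_i}\le\delta^{-2}$. Hölder's inequality gives
$$
\sum_i|u_iv_i|1_{F_i^c}\le\delta^{1-2/r'}uv.
$$
Since $r'>2$, a fixed small $\delta$ makes the integral of the right side at most $W/2$. As $\sum\int y_iz_i=W$, this case follows.

*Case $p=2$.* Here $q<2$. By (1) and the reverse Minkowski inequality in $L_{q/2}$, disjoint functions satisfy $\|\sum f_i\|^2\ge\sum\|f_i\|^2$. A Banach lattice with such a lower $2$-estimate is $4$-concave [LT, Theorem 1.f.7].

Fix an integer $L\geq1$. Let $\xi_i$ be independent and symmetric, with $\mathbb P(|\xi_i|=2^k)=4^{-k}$ for $1\le k\le L$, and $\xi_i=0$ otherwise. Then $\mathbb E\xi_i^2=L$. Choose $\delta>0$ with $\delta^2\mathbb E\xi_1^4\le L^2$, and put
$$
v=\Big(\sum y_i^2\Big)^{1/2},\qquad F_i=\{|y_i|>\delta v\},\qquad\tilde y_i=y_i1_{F_i^c}.
$$
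Pointwise,
$$
\mathbb E\Big|\sum\xi_i\tilde y_i\Big|^4\le3L^2v^4+\delta^2v^4\,\mathbb E\xi_1^4\le4L^2v^4.
$$
By $4$-concavity and (3),
$$
\mathbb E\Big\|\sum\xi_i\tilde y_i\Big\|^2\le CK^2LW. \tag{4}
$$

Let $g=\sum\xi_ix_i$, $V_k=4^k\mu(|g|=2^k)$ and $V=\max_{1\le k\le L}V_k$. Each sign has mass at most $2W/N$. So $V_k$ has mean $W$ and variance at most $2\cdot4^kW^2/N$. Hence $\mathbb EV\le2W$ whenever $N\ge N_0(L)$.

We have $g^*(s)\le\min\{2^L,2(V/s)^{1/2}\}$, and $g^*(s)=0$ for $s\ge V$. It follows that $\|g\|_*\le C\|g\|_{2,q'}\le CL^{1/q'}V^{1/2}$, also when $q'=\infty$. For $N\ge N_0(L)$, inequality (4) and Cauchy–Schwarz now give
$$
L\Big|\sum_i\int\tilde y_iz_i\Big|=\Big|\mathbb E\int\Big(\sum\xi_i\tilde y_i\Big)S^*g\Big|\le CK^2L^{1/2+1/q'}W.
$$
Since $q'>2$, a fixed large $L$ gives $|\sum\int\tilde y_iz_i|\le W/2$, as required. For $N<N_0(L)$, take $F_i=\Omega'$ instead. Then $M=\max\{\delta^{-2},N_0(L)\}$ works. ∎

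For each system we fix such sets $F_i$. By (3), any sets $G_i\subset F_i$ satisfy
$$
\sum_i\int_{G_i}|y_iz_i|\le MKW^{1/p'}\Big\|\max_i|y_i|1_{G_i}\Big\|. \tag{5}
$$

### Heights

For $J\subset(0,\infty)$, put $f^J=|f|1_{\{|f|\in J\}}$ and $J^c=(0,\infty)\setminus J$. A *window* is a compact interval $[h,H]\subset(0,\infty)$. Windows $[h_j,H_j]$ are *separated* if the intervals $[h_j/2,H_j]$ are pairwise disjoint.

Since $q<p$, for each $\eta>0$ we can fix an integer $n(\eta)$ with $2K\,n(\eta)^{1/p-1/q}<\eta$.

**Lemma 10.** *Let $n=n(\eta)$. Let $\mathcal X_1,\dots,\mathcal X_n$ be systems with mutually disjoint supports, each of total mass at most $W$. If $J_1,\dots,J_n$ are separated windows, then for some $j$,*
$$
\Big\|\max_{x\in\mathcal X_j}(Tx)^{J_j}\Big\|<\eta W^{1/p}.
$$

*Proof.* Call these maximal functions $u_j$, and write $J_j=[h_j,H_j]$. The distribution function of $u_j$ is constant on $(0,h_j)$ and vanishes beyond $H_j$. So $[h_j/2,H_j]$ carries at least half of the second integral in (1) for $u_j$. By separation and (3),
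$$
\tfrac12\sum_j\|u_j\|^q\le\Big\|\max_ju_j\Big\|^q\le K^q(nW)^{q/p}.
$$
The conclusion follows from the choice of $n$. ∎

**Lemma 11.** *Let $n=n(\eta/2)$. Let $\mathcal F_1,\dots,\mathcal F_n$ be sets of signs of mass at most $W$, such that signs from different sets have disjoint supports. Then there are $j$ and a window $J$ with $\|(Tx)^{J^c}\|\le\eta W^{1/p}$ for all $x\in\mathcal F_j$.*

*Proof.* Suppose not. We choose $x_j\in\mathcal F_j$ and separated windows $J_j=[h_j,H_j]$ inductively.

Take a window $J$ containing $[h_i/2,2H_i]$ for all $i<j$. Some $x_j\in\mathcal F_j$ has $\|y_j^{J^c}\|>\eta W^{1/p}$. The set $J^c$ consists of two intervals. By the triangle inequality and monotone convergence, some window $J_j\subset J^c$ satisfies $\|y_j^{J_j}\|>\frac\eta2W^{1/p}$. It is separated from the earlier windows.

After $n$ steps, the one-element systems $\{x_j\}$ contradict Lemma 10. ∎

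### Localizing the product $yz$

**Lemma 12.**

1. *Let $\nu(D)<\infty$, and let $(x_i)$ be a sequence of disjoint signs with masses in $[t,2t]$. Then $\int_{D\cap\{|y_i|\le H\}}|y_iz_i|\to0$ for every $H>0$.*
2. *Let $B\subset\Omega'$ be a union of at most $\tau$ components, with $\tau$ infinite. In any disjoint family of signs, at most $\tau$ members have $\int_B|yz|>0$.*

*Proof.* (1) We first show that $\min\{\int_D|y_i|,\int_D|z_i|\}\to0$. Otherwise, pass to a subsequence on which both integrals are at least some $\delta>0$. For finitely supported $b$, Minkowski's inequality and (3) give
$$
\delta\|b\|_2\le\int_D\Big(\sum b_i^2y_i^2\Big)^{1/2}\le C\|b\|_{\ell_{p,q}},
$$
with $C$ independent of $b$. In the same way, $\delta\|b\|_2\le C\|b\|_{\ell_{p',q'}}$. By duality, the bases of $\ell_{p,q}$ and $\ell_2$ are then equivalent, a contradiction.

The integral in (1) of the lemma is at most $H\int_D|z_i|$. By inequality (2), it is also at most $p'H^{1/p'}(\int_D|y_i|)^{1/p}\|z_i\|_*$. Hence it tends to $0$.

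(2) Let $D$ be one component. If uncountably many members had $\int_D|yz|>0$, then infinitely many would share values of $t$ and $H$ and a positive lower bound for the integral in part (1). So only countably many do. Take the union over the components of $B$. ∎

**Lemma 13.** *Let $E\subset\Omega[\kappa]$ have finite positive measure, let $J=[h,H]$ be a window, and let $\varepsilon>0$. Then some sign $x$ with support $E$ satisfies*
$$
\int_{\Omega'\setminus\Omega'[\kappa]}y^J|z|\le\varepsilon.
$$

*Proof.* Take independent symmetric signs $(x_\alpha)_{\alpha<\kappa}$ with support $E$. By Khintchine's inequality,
$$
\Big\|\sum b_\alpha x_\alpha\Big\|+\Big\|\sum b_\alpha x_\alpha\Big\|_*\le C_E\|b\|_2. \tag{6}
$$
In particular, $\sum_\alpha\varphi(y_\alpha)^2<\infty$ for every $\varphi\in Y^*$.

Let $D\subset\Omega'$ be a finite union of components of type less than $\kappa$. We claim that, for every $\delta>0$, infinitely many $\alpha$ satisfy $\|1_Dy_\alpha\|<\delta$. If $\kappa=\aleph_0$, this holds because $L_{p,q}(D)$ is finite-dimensional. If $\kappa>\aleph_0$, then $L_{p,q}(D)$ has density less than $\kappa$, so fewer than $\kappa$ functionals separate its points. Each of them vanishes on all but countably many $1_Dy_\alpha$. Hence $1_Dy_\alpha=0$ for $\kappa$ many $\alpha$.

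Suppose the lemma fails. We can then choose distinct members $x_1,x_2,\dots$ of the family, and disjoint finite unions $D_n$ of components of type less than $\kappa$, such that
$$
\int_{D_n}y_n^J|z_n|>\varepsilon/2.
$$
Indeed, use the claim to choose $x_n$ so that the integral over $D_1\cup\dots\cup D_{n-1}$ is below $\varepsilon/4$. Then choose $D_n$ by monotone convergence.

Put $P_n=D_n\cap\{|y_n|\in J\}$. We have
$$
h\,\nu(P_n)^{1/p}\le\|y_n\|,\qquad \varepsilon/2\le H\nu(P_n)^{1/p}\|z_n\|_*.
$$
So the measures $\nu(P_n)$ are bounded above and away from zero. Thus $(1_{P_n})$ is equivalent to the basis of $\ell_{p,q}$. On the other hand, (3) and (6) give
$$
h\Big\|\sum b_n1_{P_n}\Big\|\le\Big\|\max_n|b_ny_n|\Big\|\le KC_E\|b\|_2
$$
and
$$
\frac\varepsilon2\|b\|_2^2\le H\int\Big(\sum|b_n|1_{P_n}\Big)\max_n|b_nz_n|\le HKC_E\Big\|\sum b_n1_{P_n}\Big\|\,\|b\|_2 .
$$
So $(1_{P_n})$ is also equivalent to the basis of $\ell_2$, a contradiction. ∎

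In the next proposition, it is essential that the window does not depend on $N$.

**Proposition 14.** *There is an integer $n_0$ with the following property. Let $\kappa$ be infinite, let $A\subset\Omega[\kappa]$ have finite positive measure, and put $W=\mu(A)/n_0$. Then there is a window $J$ such that, for every $N$, some system of $N$ signs of mass $W/N$, supported in $A$, satisfies*
$$
\sum_i\int_{F_i\cap\Omega'[\kappa]}y_i^J|z_i|\ge W/4. \tag{7}
$$

*Proof.* Put $\eta=1/(24MK)$ and $n_0=n(\eta/2)$. Cut $A$ into $n_0$ sets of measure $W$. By Lemma 11, there are one of these sets, $A'$, and a window $J_0=[h_0,H_0]$ such that $\|(Tx)^{J_0^c}\|\le\eta W^{1/p}$ for every sign $x$ with support $A'$.

Consider any system whose supports partition $A'$. Averaging over $\varepsilon_i=\pm1$, put
$$
u=\mathbb E\Big(\sum\varepsilon_iy_i\Big)^{J_0},\qquad v=\mathbb E\Big(\sum\varepsilon_iy_i\Big)^{J_0^c}.
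$$
Then
$$
\max_i|y_i|\le u+v,\qquad\|v\|\le\eta W^{1/p},\qquad u\le H_0,\qquad\int u\le H_0(K/h_0)^pW.
$$
By inequality (2), there is $h\in(0,H_0)$, independent of the system, such that $\|\min(u,h)\|\le\eta W^{1/p}$. Put $J=[h,2H_0]$.

Where $|y_i|<h$, we have $|y_i|\le\min(u,h)+v$. Where $|y_i|>2H_0$, we have $|y_i|\le2v$. Hence $\|\max_iy_i^{J^c}\|\le3\eta W^{1/p}$, and (5) gives
$$
\sum_i\int_{F_i}y_i^{J^c}|z_i|\le W/8.
$$

Now cut $A'$ into $N$ sets of equal measure. By Lemma 13, choose signs with these supports such that
$$
\sum_i\int_{\Omega'\setminus\Omega'[\kappa]}y_i^J|z_i|\le W/8.
$$
Subtracting the last two estimates from the lower bound in Lemma 9 gives (7). ∎

## 6. Necessity

Put $c=1/(16MK)$ and $n=n(c)$. Partition $\Omega$ into $\Omega^1,\dots,\Omega^n$ as follows. Cut each homogeneous component into $n$ parts of equal measure. Cut each infinite level into $n$ parts of equal cardinality. Distribute each finite level as evenly as possible.

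Then $\mu(\Omega^j\cap\Omega[\kappa])=\mu(\Omega[\kappa])/n$. Also, the restriction of $\mu$ to $\Omega^j$ has the same function $a$ as $\mu$, because rounding on the finite levels in $\Omega(t)$ loses measure at most $\sum_{2^k\le t}2^k\le2t$.

### Proof of (A)

By Proposition 14, each component of $\Omega[\kappa]$ supports a sign with $\int_{\Omega'[\kappa]}|yz|>0$. By Lemma 12(2), $m_\mu(\kappa)\le m_\nu(\kappa)$ whenever the latter is infinite.

Suppose (A) fails. Then for every $R$ there is $\kappa$ with
$$
\nu(\Omega'[\kappa])<\infty,\qquad\mu(\Omega[\kappa])>R\,\nu(\Omega'[\kappa]).
$$
Fix $j\le n$ and $\lambda>0$. We can therefore choose $\kappa$ and a set $A\subset\Omega^j\cap\Omega[\kappa]$ of finite positive measure such that
$$
W_j:=\mu(A)/n_0\ge(8MK\lambda)^p\,\nu(\Omega'[\kappa]).
$$
Apply Proposition 14 to $A$, obtaining a window $J$. By (5), the sets $\{|y_i|<\lambda\}$ contribute at most
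$$
MKW_j^{1/p'}\lambda\,\nu(\Omega'[\kappa])^{1/p}\le W_j/8
$$
to the sum in (7). So $J_j=J\cap[\lambda,\infty)$ is nonempty. Moreover, for every $N$, some sign of mass $w=W_j/N$ supported in $\Omega^j$ has $\int y^{J_j}|z|\ge w/8$. For this sign,
$$
\|y^{J_j}\|\ge w^{1/p}/(8K).
$$

Carry this out for $j=1,\dots,n$ in turn, taking $\lambda$ so large at each step that the windows $J_j$ are separated. Put $W=\min_jW_j$, and for the $j$-th window use $N=\lceil W_j/W\rceil$. We obtain disjoint signs $x_1,\dots,x_n$ with masses in $[W/2,W]$ and $\|y_j^{J_j}\|\ge cW^{1/p}$. This contradicts Lemma 10.

### Proof of (B)

Suppose (B) fails. Fix $j\le n$ and $R\ge1$. There is $t>0$ with $\tau:=a_\mu(t)>a_\nu(Rt)$. In particular, $\tau$ is infinite. By Lemma 6, applied in $\Omega^j$, there are $\tau$ disjoint signs supported in $\Omega^j$ with masses in $[t,2t]$.

Put $D=\Omega'(Rt)$. Either $\nu(D)<\infty$, or $D$ has infinite magnitude less than $\tau$. In both cases, Lemma 12 gives an infinite sequence $(x_i)$ of these signs such that
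$$
\int_{D\cap\{|y_i|\le H\}}|y_iz_i|\to0\quad\text{for every }H.
$$
Let $\eta=1/(16K)$. Split the sequence into $n(\eta/2)$ infinite subsequences and apply Lemma 11 with $W=2t$. Keep the subsequence it selects, and then discard finitely many terms. We obtain a window $J$ such that, for all $i$,
$$
\int y_i^{J^c}|z_i|\le t/8,\qquad\int_Dy_i^J|z_i|\le t/8.
$$

The complement of $D$ consists of atoms of measure greater than $Rt$. Hence $|y_i|\le\lambda:=K(2/R)^{1/p}$ outside $D$. Put $J_j=J\cap(0,\lambda]$. Then $\int y_i^{J_j^c}|z_i|\le t/4$ for all $i$, and in particular $J_j$ is nonempty.

The first $N$ signs form a system of total mass $W(N)\ge Nt$. Lemma 9 gives $\sum_{i\le N}\int_{F_i}y_i^{J_j}|z_i|\ge W(N)/4$. By (5),
$$
\Big\|\max_{i\le N}y_i^{J_j}\Big\|\ge\frac{W(N)^{1/p}}{4MK}\quad\text{for every }N. \tag{8}
$$

Carry this out for $j=1,\dots,n$ in turn, taking $R$ so large at each step that the windows $J_j$ are separated. Let $t_j$ be the corresponding values of $t$, and put $W=4\max_jt_j$. For each $j$, choose $N$ so that the $j$-th system has total mass in $[W/2,W]$. By (8), each of the $n$ maximal functions has norm at least $cW^{1/p}$. This contradicts Lemma 10.

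### Proof of (C)

If $\nu$ is thin and $\mu$ is not, Proposition 5 gives $Z\prec\ell_q$. This is impossible by [HS, §4.3], whose argument we recall.

Since $\ell_q$ is prime, we would have $Z\approx\ell_q$. For $q=1$, this contradicts the uniqueness of the normalized unconditional basis of $\ell_1$ (see [AK] for both facts).

For $q\ge2$, the space $\ell_{p,q}$ would embed in an ultrapower of $\ell_q$, and hence in $L_q(0,1)$. By Kadec and Pełczyński [KP], every symmetric basic sequence there is equivalent to the basis of $\ell_2$ or of $\ell_q$. The basis of $\ell_{p,q}$ is equivalent to neither. For $1<q<2$, apply the same argument to the duals.

This completes the proof of Theorem 1. ∎
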